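# SPROUT: Spike-timing Plasticity that Recruits its Own UniTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spike-timing-dependent plasticity (STDP) can build the hidden neurons that a task requires, and that spike timing brings a superpolynomial computational advantage. Our discrete-time Hawkes network, SPROUT, observes the spikes of an unknown teacher and creates a hidden unit whenever a three-factor STDP trace crosses a threshold. The teacher may be any network whose spikes can each be accounted for by the state of at most $L$ of its $n$ inputs. SPROUT then predicts it on new objects with error $\epsilon$, using $(L\log(1/\epsilon))^{O(L)}\mathrm{poly}(1/\epsilon)$ objects and hidden units. This bound depends neither on $n$, nor on the size of the teacher, nor on the correlations between features, provided the input rates are non-degenerate. Every union of $s$ conjunctions is thus learned with resources almost polynomial in $s$, and polynomial for monotone conjunctions under sparse firing. For teachers with a linear output neuron, we prove a regret bound against adversarial objects and identify exactly the assembly that forms. In contrast, statistical query learners that see only firing rates, or one label per object, need $n^{\Omega(L)}$ resources.

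## 1. Introduction

A synapse is strengthened when the presynaptic neuron fires shortly before the postsynaptic one, and weakened when the order is reversed (Bi and Poo, 1998). This rule, STDP, is the usual candidate for explaining how neurons come to form assemblies that represent concepts. The mathematical support for this belief is thin. Existing theorems mostly concern a single neuron. They do not show that STDP can discover hidden features, or that it achieves anything beyond the reach of a rule based on firing rates.

Jaffard, Vaiter and Reynaud-Bouret (2024) obtained a guarantee for a multilayer spiking network. Their network CHANI updates its synapses by expert aggregation and learns classes that are unions of conjunctions of features. The objects range over a finite set of natures, all of which are seen in training. The conjunctions share a common size, and the hidden layers keep every strong correlation, whether or not the task needs it. These authors point out that no guarantee of learning or of assembly formation is known for STDP, and they ask for regret bounds for this rule.

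We give such guarantees for a three-factor form of STDP combined with the creation of neurons. We work in the teacher forcing setting of Legenstein et al. (2005), in which the learner sees the spike train of a teacher driven by the same input spikes. The starting point is that the noise in a spike train performs small experiments on the teacher, and that an antisymmetric STDP window reads off their outcome.

**Contributions.**

- Theorem 1 is an oracle inequality valid for every teacher. SPROUT predicts, on unseen objects, all the teacher spikes that $L$ inputs can account for. The numbers of objects and of hidden units do not depend on the number of inputs. Corollary 2 applies this to all unions of conjunctions, that is, to DNF formulas.
- Theorem 4 is a regret bound for STDP, with all layers plastic at once and objects chosen by an adversary. It covers the limit networks of CHANI as teachers, and it identifies the assembly that forms.
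- Proposition 5 shows that rates, or one label per object, cannot replace spike timing. It also shows that a restriction on the teacher is unavoidable.

**Related work.** Legenstein et al. (2005) analyze STDP with a teacher for one linear Poisson neuron. Balduzzi and Besserve (2012) give error bounds for a simplified spiking neuron. Dexheimer et al. (2025) prove that STDP aligns a neuron with its most active input. Dabagia et al. (2022) prove that Hebbian assemblies learn well-separated classes. For networks trained by gradients, hidden features have been shown to be learnable for staircase functions (Abbe et al., 2021), with auxiliary labels (Daniely, 2026), and for juntas observed along a random walk on the cube (Cornacchia et al., 2026). The last paper is the closest in spirit, since temporal structure is also its source of power.

Theorem 1 is, to our knowledge, also new as a statement about general algorithms. DNF formulas are learnable in polynomial time from a uniform random walk (Bshouty et al., 2005) and under smoothed product distributions (Kalai et al., 2009). Kalai and Teng (2008) asked about perturbations of arbitrary distributions. We treat such distributions, but with many labelled samples per object. With local membership queries, Awasthi et al. (2013) learn sparse polynomials under locally smooth distributions, but learn $s$-term DNF in time $s^{O(\log\log s)}$ only under the uniform distribution. For correlated inputs, the published results we know either concern smaller classes (Chandrasekaran and Klivans, 2025) or have an exponent at least logarithmic (Alman et al., 2025; Chandrasekaran et al., 2026). These access models differ from ours and from one another.

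Several ingredients are borrowed. Growing sets one variable at a time by testing derivatives is the method of Bshouty et al., Kalai et al. and Awasthi et al., and Theorem 4 is a passive, online and local counterpart of the sparse polynomial learner of the last paper. Bounds of the form $(L\log(1/\epsilon))^{O(L)}$ appear under the uniform distribution in Mansour (1995) and Gopalan et al. (2013). The reading of STDP as a temporal derivative is due to Xie and Seung (2000), and the recruitment of neurons follows Valiant (1994). The splitting rule of Section 2.4, which combines what different objects reveal, is what allows us to handle arbitrary correlations.

## 2. Presentation of the network learning algorithm

The input neurons are indexed by $I=\{1,\dots,n\}$. For $B\subset I$ we write $x^B=\prod_{i\in B}x^i$, and $\partial_B$ for the mixed derivative in the variables of $B$. Appendix A lists the notations.

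### 2.1 The input layer and the teacher

Objects $m=1,\dots,M$ are presented in sequence. The nature of object $m$ is a vector of rates $p_m\in[0,1]^I$, which the network does not observe. During the presentation, the input spikes $X^i_{m,t}$, for $i\in I$ and $0\le t\le T+1$, are independent Bernoulli variables with parameters $p^i_m$. We write $\mathbb E_p$ for the expectation over one input vector $X$ with rates $p$, and we drop $m$ when possible.

A *teacher* is a function $F:\{0,1\}^I\to[0,1]$. It emits the spikes
$$Y_t=\mathbf 1\{V_t\le F(X_{t-1})\},\qquad 1\le t\le T,$$
where the $V_t$ are uniform on $[0,1]$ and independent of everything else. The function $F$ may be computed by a stochastic network of any size and depth. When $F$ is Boolean, $Y_t$ is the class of the current input. With several classes, one uses one copy of SPROUT per class.

### 2.2 The hidden layers

A neuron with membrane potential $u$ spikes with probability $\varphi(u)=\min(1,u_+)$. We assume that transmission delays are matched, and we index each activity by the input time to which it refers.

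A *pattern* $c$ assigns values in $\{0,1\}$ to a set $\mathrm{dom}\,c\subset I$ of size $|c|$. We set $c(x)=1$ if $x$ agrees with $c$, and $c(x)=0$ otherwise. This function is computed by one neuron with weights $\pm1$. We write $c\preceq c'$ when $c'$ extends $c$.

Each input feeds two cells that detect changes, $D^{i,\pm}_t=\varphi(\pm(X^i_{t-1}-X^i_{t+1}))$. Fix $L\ge1$. A *unit* is a pair $(c,B)$ with $B\cap\mathrm{dom}\,c=\emptyset$ and $|c|+|B|\le L$. Its activity is
$$Z^{c,B}_t=c(X_{t-1})\prod_{i\in B}(X^i_{t-1}-X^i_{t+1})\in\{-1,0,1\}.$$
This signal is carried by two neurons $Z^+$ and $Z^-$, with $Z=Z^+-Z^-$. The unit $(c,B\cup\{i\})$ is obtained from $(c,B)$ with four coincidence detectors and two relays, since its two neurons have activities
$$\varphi(Z^++D^{i,\pm}-1)+\varphi(Z^-+D^{i,\mp}-1).$$

### 2.3 Learning and local rules

Let $(c,B)$ be an existing unit with $|c|+|B|<L$. It receives a silent synapse from each input $i\notin\mathrm{dom}\,c$ that is larger than all the elements of $B$. During presentation $m$, this synapse accumulates the trace
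$$\hat g_m(c,B\cup\{i\})=\frac1T\sum_{t=1}^T Z^{c,B}_t\,\big(X^i_{t-1}Y_t-Y_tX^i_{t+1}\big).\tag{1}$$

**Growth rule.** If $|\hat g_m(c,B\cup\{i\})|\ge\theta$, the unit $(c,B\cup\{i\})$ is created at the end of the presentation, unless it already exists. Traces are then reset.

> **Intuition & Sketch 1 (The STDP window).** The bracket in (1) is pair-based STDP. It equals $+1$ when an input spike precedes a teacher spike and $-1$ when it follows one. The activity of the unit is a third factor, in the sense of Frémaux and Gerstner (2016), and it equals $1$ for the unit $(\emptyset,\emptyset)$. The depression term cancels whatever the input and the teacher share merely because they respond to the same object. What remains is the effect of the input spike on the teacher. In a unit of depth $|B|$, it is the joint effect of the inputs in $B\cup\{i\}$.

### 2.4 The complete SPROUT algorithm

The neuron that codes for a pattern $c$ also measures how often it fires while the teacher is silent:
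$$\hat\alpha_m(c)=\frac1T\sum_{t=1}^T(1-Y_t)\,c(X_{t-1}).$$

**Splitting rule.** To split $c$ at presentation $m$, select the existing units $(c,B)$, with $B\ne\emptyset$, such that
$$|\hat g_m(c,B)|\ge\tfrac12\lambda^{|B|}\,\hat\alpha_m(c).\tag{2}$$
For each of them, the $2^{|B|}$ extensions of $c$ to $\mathrm{dom}\,c\cup B$ become children of $c$. The pattern $c$ is then discarded.

**Algorithm 1 (SPROUT).** Let $\mathcal C_0$ contain only the empty pattern. For each round $\ell=0,\dots,L$:

1. Create the unit $(c,\emptyset)$ for each $c\in\mathcal C_\ell$.
2. *Growth phase.* Present $M_1$ objects and apply the growth rule.
3. *Test phase.* Present $M_2$ objects. Split each $c\in\mathcal C_\ell$ at the first of these objects for which $\hat\alpha_m(c)\ge\alpha_0$. If there is no such object, $c$ is *kept*.
4. Let $\mathcal C_{\ell+1}$ be the list of all children, with multiplicity.

The output neuron fires when a kept pattern fires: $h(x)=\varphi\big(\sum_{c\text{ kept}}c(x)\big)$.

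### 2.5 A variant with a plastic output neuron

**Algorithm 2.** Start from the unit $(\emptyset,\emptyset)$, apply the growth rule at every presentation, and never split. Let $\mathcal J_m$ be the family of sets $B$ such that $(\emptyset,B)$ exists at the start of presentation $m$. Each such unit includes one more coincidence detector, with activity $X^B_{t-1}$, which reaches the output with a weight $w^B_m$ that starts at $0$. The output spike $\hat Y_t$ is drawn independently with probability $\hat F_m(X_{t-1})$, where
$$\hat F_m(x)=\varphi\Big(\sum_{B\in\mathcal J_m}w_m^Bx^B\Big).$$
After the presentation, for $B\in\mathcal J_m$,
$$w^B_{m+1}=w^B_m+\eta\Delta^B_m,\qquad\Delta^B_m=\frac1T\sum_{t=1}^TX^B_{t-1}(Y_t-\hat Y_t).$$
This is potentiation by the teacher's spikes and depression by the neuron's own spikes, as in Ponulak and Kasiński (2010).

### 2.6 Measure of the network performance

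When objects are drawn from a fixed law, let $(X,Y)$ be an input vector and the teacher's response to it, for a new object. We set $\mathrm{Risk}(h)=\mathbb P(h(X)\ne Y)$.

A *certificate* is a pattern $\tau$ such that $F(x)=1$ whenever $\tau(x)=1$. Our benchmark is
$$\epsilon_L(F)=\mathbb P\big(Y=1\text{ and }X\text{ agrees with no certificate of length at most }L\big).$$
It vanishes when $F$ is a DNF of width $L$, whatever the number of its terms.

For Algorithm 2 we use $\mathrm{err}_m=\mathbb E_{p_m}[(\hat F_m(X)-F(X))^2]$. This is the excess square loss over the teacher's own firing probability, so that $\sum_m\mathrm{err}_m$ is a regret. Note that $\hat F_m$ is fixed before object $m$ is seen.

## 3. Main theoretical results

### 3.1 Main theorem

**Theorem 1.** *Let $F$ be any teacher, $L\ge1$ and $\epsilon\in(0,1/2]$. Suppose that the objects are i.i.d. and satisfy Assumption 3 below with parameter $\delta$. With the parameters of Section 3.2, Algorithm 1 returns $h$ such that*
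$$\mathbb E\,\mathrm{Risk}(h)\le\epsilon_L(F)+5\epsilon.$$
*Moreover, let*
$$\Gamma=\frac L\delta\ln\frac e\epsilon,\qquad P=(\Gamma^L/\epsilon)^C,$$
*where $C$ is an absolute constant. The algorithm uses at most $P$ objects, with $T\le P\ln(2n)$. With probability at least $1-\epsilon$, it creates at most $P$ units.*

Each unit has at most $n$ silent synapses. The whole training therefore costs $O(P^3n\ln(2n))$ operations, whereas enumerating the patterns of length $L$ costs about $n^L$.

**Corollary 2.** *Suppose in addition that $F$ is the indicator of a union of $s$ patterns, of any lengths. For a suitable $L$, the expected risk is at most $6\epsilon$, and:*

*(i) for fixed $\delta$, one has $P\le(s/\epsilon)^{O(\ln\ln(es/\epsilon))}$;*

*(ii) if the patterns only require spikes (they assign no $0$), all rates are at most $q\le\min(1/2,\,1/\ln(es/\epsilon))$, and $\delta\ge q^d$ with $d\ge1$, then $P\le(s/(\epsilon q))^{O(d)}$.*

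Part (ii) concerns the kind of classes studied for CHANI, now with conjunctions of any sizes. It states that they are learned with polynomial resources when neurons fire sparsely.

> **Intuition & Sketch 2 (Why splitting works).** Take a pattern $c$ contained in a certificate $\tau$, and an object on which $c$ gives false alarms. These false alarms vanish when the remaining inputs of $\tau$ take the right values. Some subset of these inputs must therefore leave a trace comparable to the false alarm rate, so one child of $c$ is still contained in $\tau$. A hypercontractive inequality shows that few sets can leave such a trace, whatever $n$ is. One object may reveal only a fragment of $\tau$. Successive generations assemble fragments revealed by different objects, and each inequality is applied within a single presentation, where the inputs are independent.

### 3.2 SPROUT framework

**Assumption 3 (Non-degenerate rates).** There is $\delta\in(0,1/4]$ such that, almost surely and for all $i\in I$,
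$$\delta\le p^i\le1-\delta\qquad\text{and}\qquad\mathrm{Var}\big(p^i\mid(p^j)_{j\ne i}\big)\ge\delta^2.$$

This requires some spontaneous activity, and that no rate be determined by the others. It holds for an *arbitrary* random vector in $[3\delta,1-3\delta]^I$ perturbed by independent uniform noise on $[-2\delta,2\delta]$. It also holds when binary features switch the rates between two values in $(0,1)$ and each feature, given the others, has probability bounded away from $0$ and $1$. No condition on mixing or on a dependence graph is needed.

The parameters of Theorem 1 depend only on $n$, $L$, $\epsilon$ and $\delta$:
$$\lambda=\frac\delta{2L},\qquad K=\Gamma^{10L},\qquad\alpha_0=\frac\epsilon{4K},\qquad\gamma=\frac{\lambda^L\alpha_0}2,\qquad M_2=\Big\lceil\frac1{\alpha_0}\ln\frac{(L+1)K}\epsilon\Big\rceil,$$
$$\theta=\frac\gamma3\Big(\frac\delta2\Big)^L\sqrt{\frac\epsilon{3^L(L+1)M_2}},\qquad R=\Big\lceil\frac1{\theta^2}\ln\frac{3^LL(L+1)}\epsilon\Big\rceil,\qquad M_1=LR,$$
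$$M=(L+1)(M_1+M_2),\qquad T=\Big\lceil\frac{64}{\theta^2}\ln\frac{2M(4n)^L}\epsilon\Big\rceil.$$
We have not tried to optimize them.

### 3.3 Regret bound and formation of neuronal assemblies

Every teacher has a unique expansion $F(x)=\sum_Sa_Sx^S$. Its *assembly* $\mathcal D$ consists of $\emptyset$ and all subsets of the sets $S$ with $a_S\ne0$. Suppose that the output neuron of the teacher is linear in $s$ hidden neurons, each depending on at most $L$ inputs through any number of layers. Then $F$ has degree at most $L$ and $|\mathcal D|\le s2^L$. The limit networks of CHANI are of this kind, with $a_S\ge0$. Decision trees of depth $L$ are also covered, with $|\mathcal D|\le4^L$.

**Theorem 4.** *Suppose that $F$ has degree at most $L$ and that $|\mathcal D|\le N$. Let each $p_m$ be chosen by an adversary who sees the past, under one of the following conditions.*

*(a) All $a_S$ are nonnegative and $p_m\in[0,1/2]^I$. Put $\kappa=6N2^L$.*

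*(b) The conditional law of $p_m$ given the past satisfies Assumption 3. Put $\kappa=20LN^4(2/\delta)^{2L}$.*

*Let $\theta\in(0,1)$, $\eta=1/(2N)$ and $T\ge64\theta^{-2}\ln(2M(4n)^L/\theta)$. Then Algorithm 2 satisfies*
$$\mathbb E\sum_{m=1}^M\mathrm{err}_m\le\kappa\,(1+M\theta).$$
*With probability at least $1-\theta$, no unit outside $\mathcal D$ is created. In case (b), let $\sigma=(\delta/2)^LN^{-1}\min\{|a_S|:a_S\ne0\}$. If $\theta\le\sigma/3$, then*
$$\mathbb P(\mathcal J_{M+1}\ne\mathcal D)\le\theta+NL\,e^{-\sigma^2\lfloor M/L\rfloor/2}.$$

The choice $\theta=M^{-1/2}$ gives a regret of at most $2\kappa\sqrt M$, and $\theta=1/M$ gives a regret of at most $2\kappa$. For fixed $\delta$, the constant $\kappa$ is polynomial in $N$ and $2^L$. Case (a) requires no randomness in the objects.

> **Intuition & Sketch 3 (Assemblies).** A combination of features is given a neuron only if the teacher combines these features. Two features that always occur together, but act separately, produce no neuron. When several classes are learned, the same set $B$ may belong to several assemblies, and these overlap exactly on the combinations that the classes share.

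### 3.4 Discussion about the role of spike timing

A *statistical query* is a function $\phi$ of one example, with values in $[-1,1]$. The answer is its expectation, up to an adversarial error $\zeta\le1/2$ (Kearns, 1998). This model includes gradient descent on any architecture, when bounded gradients are computed to precision $\zeta$.

Let $b$ be uniform on $\{-1,1\}^n$, and let $S\subset\{1,\dots,n\}$ be an unknown set of size $L$. We consider two problems.

- **Problem A (no timing).** The rates are $p^i=\frac12-\frac{b^i}4$, and $F$ is the parity of the inputs in $S$. An example consists of $p$, the input spike trains, and a label. Either the label is always the exact rate $\mathbb E_pF$, or it is always the single response $Y_1$.
- **Problem B (one more layer).** There are $n$ groups of $r$ inputs, where $r\ge8\ln(4TL/\zeta)$ is odd. The rates are $p^{ij}=\frac12-\frac{b^i}4+\frac{b^{ij}}8$, with independent uniform signs $b^{ij}$. The teacher takes the majority in each group of $S$ and outputs the parity of the results. An example consists of $p$ and all the spike trains, including that of the teacher.

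**Proposition 5.** *In either problem, suppose that an algorithm makes at most $Q$ statistical queries and, for every $S$, returns with probability at least $1/2$ a classifier of risk at most $1/4$. Then*
$$8Q/\zeta^2+32\ge\binom nL.$$

Both problems satisfy Assumption 3, with $\delta=1/4$ and $\delta=1/8$ respectively. The teacher of Problem A has $\epsilon_L(F)=0$, degree $L$ and $|\mathcal D|=2^L$. For $L=\lceil\log_2n\rceil$, Theorem 4 shows that STDP learns it in polynomial time from the teacher's spike train, while the labels of Problem A require $n^{\Omega(\log n)}$ resources.

The lower bound does not apply to Gaussian elimination. However, Theorem 4 also covers this teacher when its responses are flipped at random. Learning it from one response per object is then the sparse parity problem with noise, for which no polynomial algorithm is known.

Problem B shows that a bound on the size of the teacher cannot replace the bound on the length of its certificates. A single layer that averages out the spike noise removes the benefit of timing.

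## Conclusion

We have shown that a local STDP rule, combined with the creation of neurons, finds the hidden features of an unknown teacher, generalizes to unseen objects with correlated features, and admits a regret bound. It does so on tasks for which rates and class labels are insufficient in the statistical query model.

The results have limits. For unions of conjunctions outside the sparse regime, our bound is almost polynomial but not polynomial. The inputs are independent given the object, and the teacher's spike train must be available. The circuit is designed: the third factor is signed, the splitting rule compares two traces, and the allocation of new neurons is not modelled. Our constants are far too large to guide simulations. It remains to decide whether a polynomial bound holds for all DNF formulas, and whether a randomly wired recurrent network can do the work of the growth rule.

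## Appendix A. Notations

| Notation | Description |
|---|---|
| $M$, $T$ | number of objects, duration of a presentation |
| $F$, $Y_t$ | teacher and its spikes |
| $c$, $\tau$, $(c,B)$ | pattern, certificate, unit |
| $\hat g_m$, $g_p$ | STDP trace and its mean |
| $\hat\alpha_m$, $\alpha_p$ | false alarm rate and its mean |
| $\theta$, $\alpha_0$, $\lambda$ | thresholds for growth and splitting |
| $\mathcal F_m$ | past up to the end of presentation $m$ |
| $\mathcal A_m$ | event that presentations $1,\dots,m$ are accurate |
| $\lVert\cdot\rVert$ | $L^2$ norm with respect to the law of the rates |

## Appendix B. Preliminary propositions

For a pattern $c$, let $H_c(p)=\mathbb E_p[F(X)c(X)]$, which is multilinear in $p$. For a nonempty set $B$ disjoint from $\mathrm{dom}\,c$, let
$$g_p(c,B)=\mathbb E_p\Big[F(X)c(X)\prod_{i\in B}(X^i-p^i)\Big],\qquad\alpha_p(c)=\mathbb E_p[(1-F(X))c(X)].$$
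Applying $\mathbb E_p[u(X)(X^i-p^i)]=p^i(1-p^i)\,\partial_i\mathbb E_p[u(X)]$ to each $i\in B$ gives
$$g_p(c,B)=\prod_{i\in B}p^i(1-p^i)\cdot\partial_BH_c(p).\tag{3}$$
For a function $u$ on the cube, put $\tilde u(B)=\mathbb E_p[u(X)\prod_{i\in B}(X^i-p^i)]$. Since $c$ does not depend on the inputs in $B$,
$$g_p(c,B)=-\tilde u(B)\quad\text{and}\quad\alpha_p(c)=\mathbb E_pu,\qquad\text{for }u=(1-F)c.\tag{4}$$

Presentation $m$ is *accurate* if $|\hat g_m(c,B)-g_{p_m}(c,B)|\le\theta/2$ and $|\hat\alpha_m(c)-\alpha_{p_m}(c)|\le\theta/2$ for all $c$ and $B$ with $|c|+|B|\le L$. Here $\hat g_m(c,B)=T^{-1}\sum_tY_tZ_t^{c,B}$ is defined whether or not the unit exists.

**Proposition 6.** *If $\beta\in(0,1)$ and $T\ge64\theta^{-2}\ln(2M(4n)^L/\beta)$, then $\mathbb P(\mathcal A_M)\ge1-\beta$.*

*Proof.* Condition on $\mathcal F_{m-1}$ and $p_m$. As $X_{t+1}$ is independent of $(X_{t-1},V_t)$, the mean of $\hat g_m(c,B)$ is $g_{p_m}(c,B)$. The mean of $\hat\alpha_m(c)$ is $\alpha_{p_m}(c)$.

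Each statistic is a function of the $T+2$ independent blocks $(X_t,V_{t+1})$. A block affects at most two summands, so it changes the statistic by at most $4/T$. The squares of these bounds sum to at most $32/T$. By the bounded differences inequality (McDiarmid, 1989), a deviation larger than $\theta/2$ has probability at most $2e^{-\theta^2T/64}$. There are at most $(4n)^L$ statistics per presentation, and a union bound concludes. ∎

**Proposition 7.** *Let $u:\{0,1\}^I\to[0,1]$ and $\alpha=\mathbb E_pu$. Then $\sum_B\tilde u(B)^2\le1$. If $\alpha>0$, then for every $k\ge1$,*
$$\sum_{|B|=k}\tilde u(B)^2\le e^2\alpha^2\big(1+\ln(1/\alpha)\big)^k.$$

*Proof.* The functions $\prod_{i\in B}(X^i-p^i)$ are orthogonal and have norm at most $1$. The first claim is thus Bessel's inequality.

The second is a form of the classical level-$k$ inequality. We use Bonami's inequality (O'Donnell, 2014, Theorem 9.21): for $r\ge2$, a polynomial $W$ of degree $k$ in independent uniform signs satisfies $(\mathbb E|W|^r)^{1/r}\le(r-1)^{k/2}(\mathbb EW^2)^{1/2}$.

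Let $\Sigma$ be the sum to be bounded, let $X'$ be an independent copy of $X$, and put
$$W=\sum_{|B|=k}\tilde u(B)\prod_{i\in B}(X^i-X'^i).$$
Then $\mathbb E[u(X)W]=\Sigma$. Given the values $|X^i-X'^i|$, the nonzero differences are independent uniform signs. Hence $(\mathbb E|W|^r)^{1/r}\le(r-1)^{k/2}\Sigma^{1/2}$. By Hölder's inequality and $0\le u\le1$,
$$\Sigma\le\alpha^{1-1/r}(r-1)^{k/2}\Sigma^{1/2}.$$
Take $r=2+\ln(1/\alpha)$, for which $\alpha^{-1/r}\le e$. ∎

**Proposition 8.** *Under Assumption 3, if $\emptyset\ne A\subset B$ and $B\cap\mathrm{dom}\,c=\emptyset$, then*
$$\|g(c,A)\|\ge(\delta/2)^{|B|}\|\partial_BH_c\|\ge(\delta/2)^{|B|}\|g(c,B)\|.$$

*Proof.* A multilinear function $G$ is affine in $p^i$, with a slope $\partial_iG$ that does not depend on $p^i$. Therefore
$$\mathbb E[G^2\mid(p^j)_{j\ne i}]\ge\mathrm{Var}(p^i\mid(p^j)_{j\ne i})\,(\partial_iG)^2\ge\delta^2(\partial_iG)^2.$$
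Iterating gives $\|\partial_AH_c\|\ge\delta^{|B|-|A|}\|\partial_BH_c\|$. Conclude with (3) and $\delta/2\le p^i(1-p^i)\le1$. ∎

The $k$-th *prefix* $B_k$ of $B$ is the set of its $k$ smallest elements. A presentation is *good* for $(c,A)$ if $|g_{p_m}(c,A)|\ge2\theta$. Cut $LR$ consecutive presentations into $L$ blocks of length $R$. We say that they *favour* $(c,B)$ if, for each $1\le k\le|B|$, block $k$ contains a presentation that is good for $(c,B_k)$. This event depends only on the rates.

**Proposition 9.** *Let $|c|+|B|\le L$, and suppose that the growth rule is applied.*

*(i) If $(c,B_{k-1})$ exists before an accurate presentation that is good for $(c,B_k)$, then $(c,B_k)$ exists after it. In particular, if $(c,\emptyset)$ exists before $LR$ accurate presentations that favour $(c,B)$, then $(c,B)$ exists after them.*

*(ii) Suppose that $\mathbb E[g_{p_m}(c,B_k)^2\mid\mathcal F_{m-1}]\ge\sigma^2$ for all $m$ and $1\le k\le|B|$, where $\sigma\ge3\theta$. Then each presentation is good for $(c,B_k)$ with conditional probability at least $\sigma^2/2$, and $(c,B)$ is favoured with probability at least $1-Le^{-\sigma^2R/2}$.*

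*Proof.* In (i), the trace has modulus at least $3\theta/2$, so the growth rule applies. For (ii), since $|g|\le1$, we have $g^2\le4\theta^2+\mathbf1\{|g|\ge2\theta\}$. The conditional probability is therefore at least $\sigma^2-4\theta^2\ge\sigma^2/2$. A given block fails with probability at most $(1-\sigma^2/2)^R$. ∎

**Proposition 10.** *Let $\tau$ be a certificate with $|\tau|\le L$, let $c\preceq\tau$, and let $p\in[\delta,1-\delta]^I$ satisfy $\alpha_p(c)>0$. Then, with $\lambda=\delta/(2L)$, there is a nonempty set $B\subset\mathrm{dom}\,\tau\setminus\mathrm{dom}\,c$ such that $|g_p(c,B)|\ge\lambda^{|B|}\alpha_p(c)$.*

*Proof.* Let $U=\mathrm{dom}\,\tau\setminus\mathrm{dom}\,c$ and $u=(1-F)c$. For $i\in U$, let $\pi_i\ge\delta$ be the probability that $X^i$ agrees with $\tau$. The indicator of this event, divided by $\pi_i$, equals $1\pm(X^i-p^i)/\pi_i$. If $X$ agrees with $\tau$ on $U$, then either $c(X)=0$ or $F(X)=1$, so $u(X)=0$. Hence
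$$0=\mathbb E_p\Big[u(X)\prod_{i\in U}\Big(1\pm\frac{X^i-p^i}{\pi_i}\Big)\Big].$$
Expanding the product and using (4) gives
$$\alpha_p(c)\le\sum_{\emptyset\ne B\subset U}\delta^{-|B|}\,|g_p(c,B)|.$$
If the claim failed, the right-hand side would be at most
$$\alpha_p(c)\big((1+\tfrac1{2L})^L-1\big)\le\alpha_p(c)(\sqrt e-1)<\alpha_p(c),$$
a contradiction. ∎

## Appendix C. Proofs of Section 3

### C.1 Proof of Theorem 1

Let $\mathcal A=\mathcal A_M$. By Proposition 6, $\mathbb P(\mathcal A)\ge1-\epsilon$. Note that $\Gamma\ge4L$ and $\theta\le\gamma/4=\lambda^L\alpha_0/8$.

**Step 1: the splitting rule.** Suppose that $c$ is split at an accurate presentation with rates $p$. Write $\alpha=\alpha_p(c)$ and $\hat\alpha=\hat\alpha_m(c)\ge\alpha_0$. All estimation errors are at most $\theta/2\le\lambda^L\hat\alpha/16$. Thus $\frac{15}{16}\hat\alpha\le\alpha\le\frac{17}{16}\hat\alpha$, and in particular $\alpha\ge\alpha_0/2$. It follows that, for every existing unit $(c,B)$ with $B\neq\emptyset$,
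$$|g_p(c,B)|\ge\lambda^{|B|}\alpha\ \Longrightarrow\ (2)\text{ holds}\ \Longrightarrow\ |g_p(c,B)|\ge\tfrac13\lambda^{|B|}\alpha.\tag{5}$$

**Step 2: the size of the network.** Let $\Lambda=1+\ln(2/\alpha_0)$. By (4), (5) and Proposition 7, at most $9e^2(\Lambda/\lambda^2)^k$ sets of size $k$ are selected in an accurate split. So $c$ has at most $(134\Lambda/\lambda^2)^k$ children of length $|c|+k$.

Along a line of descent, the increments of length form a sequence of positive integers with sum at most $L$. There are $2^L$ such sequences, counting the empty one. As long as presentations are accurate, the total number of patterns in all generations is therefore at most $(268\Lambda/\lambda^2)^L$. Now
$$\Lambda=\ln(8e/\epsilon)+10L\ln\Gamma\le\Gamma+\tfrac52\Gamma^2\le3\Gamma^2,\qquad\lambda^{-2}\le4\Gamma^2.$$
Hence $268\Lambda/\lambda^2\le3216\,\Gamma^4\le\Gamma^{10}$, and there are at most $K$ patterns.

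A unit created at an accurate presentation has $|g_p(c,B)|\ge\theta/2$. By Proposition 7, each pattern gains at most $4/\theta^2$ units per presentation. On $\mathcal A$, there are thus at most $K(1+4M_1/\theta^2)$ units. By the formulas of Section 3.2, this number, $M$ and $T/\ln(2n)$ are all at most $(\Gamma^L/\epsilon)^C$ for an absolute constant $C$.

**Step 3: false alarms.** Call $c$ *unreliable* if the mean of $\alpha_p(c)$ over the law of the rates exceeds $4\alpha_0$. Since $\alpha_p(c)\le1$, an object then has $\alpha_p(c)\ge2\alpha_0$ with probability at least $2\alpha_0$. If such an object occurs in the test phase and its presentation is accurate, then $\hat\alpha_m(c)\ge\alpha_0$ and $c$ is not kept.

Condition on the past before round $\ell$. This determines $\mathcal C_\ell$, which has at most $K$ elements if all earlier presentations were accurate. A union bound over rounds and patterns gives
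$$\mathbb P(\mathcal A\text{ holds and an unreliable pattern is kept})\le(L+1)Ke^{-2\alpha_0M_2}\le\epsilon.$$
On the rest of $\mathcal A$, the probability that $h(X)=1$ and $Y=0$ on a new object is at most $4\alpha_0K=\epsilon$. Therefore
$$\mathbb P(\mathcal A,\ h(X)=1,\ Y=0)\le2\epsilon.\tag{6}$$

**Step 4: each certificate is covered.** Fix a certificate $\tau$ with $|\tau|\le L$. There are at most $3^L$ pairs $(c,B)$ with $c\preceq\tau$ and $\emptyset\ne B\subset\mathrm{dom}\,\tau\setminus\mathrm{dom}\,c$. Call such a pair *visible* if $\|g(c,B)\|\ge3\theta(2/\delta)^L$. Let $\mathcal E_\tau$ be the event that both of the following hold:

- each of the $L+1$ growth phases favours every visible pair;
- no object of a test phase has $|g_p(c,B)|\ge\gamma$ for a pair that is not visible.

For a visible pair, Proposition 8 gives $\|g(c,B_k)\|\ge3\theta$ for every nonempty prefix. Proposition 9(ii) then bounds the probability that the first condition fails, and Markov's inequality bounds the second:
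$$\mathbb P(\mathcal E_\tau^c)\le3^L(L+1)Le^{-\theta^2R}+3^L(L+1)M_2\,\frac{9\theta^2(2/\delta)^{2L}}{\gamma^2}\le2\epsilon.$$

We claim that on $\mathcal A\cap\mathcal E_\tau$ some kept pattern satisfies $c\preceq\tau$. Suppose that $c\in\mathcal C_\ell$ satisfies $c\preceq\tau$ and is split at an object with rates $p$. By Step 1, $\alpha_p(c)\ge\alpha_0/2$. Proposition 10 provides a nonempty set $B\subset\mathrm{dom}\,\tau\setminus\mathrm{dom}\,c$ with
$$|g_p(c,B)|\ge\lambda^{|B|}\alpha_p(c)\ge\gamma.$$
On $\mathcal E_\tau$, this pair is visible, hence favoured. By Proposition 9(i), the unit $(c,B)$ exists, and by (5) it is selected. One of the resulting children is the restriction of $\tau$ to $\mathrm{dom}\,c\cup B$, which is strictly longer than $c$.

We start from the empty pattern, and lengths cannot exceed $L$. This step can thus be repeated at most $L$ times, and there are $L+1$ rounds. The claim follows.

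**Step 5: missed spikes.** If the new input $X$ agrees with a certificate of length at most $L$, let $\tau(X)$ be the first one in some fixed order. By Step 4, $h(X)=1$ on $\mathcal A\cap\mathcal E_{\tau(X)}$. Since $X$ is independent of the training,
$$\mathbb P(\mathcal A,\ h(X)=0,\ Y=1)\le\epsilon_L(F)+\max_\tau\mathbb P(\mathcal E_\tau^c)\le\epsilon_L(F)+2\epsilon.$$
No union bound over certificates is needed, which is why the size of the teacher plays no role. Adding (6) and $\mathbb P(\mathcal A^c)\le\epsilon$ completes the proof. ∎

### C.2 Proof of Corollary 2

Each of the $s$ patterns is a certificate.

For (i), a pattern longer than $L$ is matched with probability at most $(1-\delta)^L$. With $L=\lceil\delta^{-1}\ln(s/\epsilon)\rceil$, we get $\epsilon_L(F)\le\epsilon$ and $\Gamma\le2\delta^{-2}\ln^2(es/\epsilon)$. The bound on $P$ follows.

For (ii), this probability is at most $q^L$. Take $L=\lceil\ln(s/\epsilon)/\ln(1/q)\rceil$, so that $\epsilon_L(F)\le\epsilon$ and $q^{-L}\le s/(\epsilon q)$. We have $L\le2\ln(es/\epsilon)\le2/q$ and $\ln(e/\epsilon)\le1/q$. Hence $\Gamma\le q^{-d-3}$ and $\Gamma^L\le(s/(\epsilon q))^{d+3}$. ∎

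### C.3 Proof of Theorem 4

Here $c$ is the empty pattern, which we omit, and $H_c=F$. By Proposition 6, $\mathbb P(\mathcal A_M)\ge1-\theta$. If $B\notin\mathcal D$, then $\partial_BF=0$, so $g_p(B)=0$ by (3). Such a unit is not created at an accurate presentation. Thus $\mathcal J_m\subset\mathcal D$ on $\mathcal A_{m-1}$, which proves the claim on units outside $\mathcal D$.

**The output layer.** We use the potential argument of Kakade et al. (2011). Set $w^B_m=0$ for $B\notin\mathcal J_m$, and define
$$u_m(x)=\sum_Bw^B_mx^B,\qquad G_m(x)=\sum_{S\notin\mathcal J_m}a_Sx^S,$$
$$E_m=\mathbb E_{p_m}G_m^2,\qquad\Phi_m=\sum_B(w_m^B-a_B)^2.$$
Work on $\mathcal A_{m-1}$, conditionally on $\mathcal F_{m-1}$ and $p_m$. Since $F$ takes values in $[0,1]$ and $\hat F_m=\varphi(u_m)$, we have $(F-\hat F_m)(u_m-F)\le-(F-\hat F_m)^2$ pointwise. Therefore
$$\mathbb E\sum_{B\in\mathcal J_m}\Delta^B_m(w^B_m-a_B)=\mathbb E_{p_m}\big[(F-\hat F_m)(u_m-F+G_m)\big]\le-\tfrac12\mathrm{err}_m+\tfrac12E_m.$$
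Each $\Delta_m^B$ is an average of $T$ i.i.d. variables bounded by $1$, whose squared mean is at most $\mathrm{err}_m$. So $\mathbb E\sum_{B\in\mathcal J_m}(\Delta^B_m)^2\le N(\mathrm{err}_m+1/T)$. With $\eta=1/(2N)$, this gives
$$\mathbb E[\Phi_{m+1}-\Phi_m]\le\eta\Big(-\tfrac12\mathrm{err}_m+E_m+\tfrac1{2T}\Big).$$

Multiply by $\mathbf1_{\mathcal A_{m-1}}$, take expectations and sum over $m$. The left-hand sides sum to at least $-\Phi_1$, because the events $\mathcal A_m$ decrease and $\Phi_m\ge0$. Using $\mathrm{err}_m\le1$ outside $\mathcal A_{m-1}$, and $1/T\le\theta$, we obtain
$$\mathbb E\sum_m\mathrm{err}_m\le4N\sum_Sa_S^2+2\,\mathbb E\sum_mE_m\mathbf1_{\mathcal A_{m-1}}+2M\theta.\tag{7}$$

**The hidden layers.** Fix a nonempty $S\in\mathcal D$. Call $m$ a *step for $S$* if $\mathcal A_{m-1}$ holds, $S\notin\mathcal J_m$, and presentation $m$ is good for the shortest prefix of $S$ missing from $\mathcal J_m$. Every step but the last is accurate, so it creates a new prefix by Proposition 9(i). Since $S$ is still missing at the last step, there are at most $L$ steps for $S$.

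*Case (a).* We have $\sum_Sa_S=F(1,\dots,1)\le1$. Hence $\sum_Sa_S^2\le1$ and $0\le G_m\le1$, so that
$$E_m\le\sum_{S\notin\mathcal J_m}a_Sp_m^S.$$
By (3), $g_p(A)\ge2^{-L}a_Sp^S$ for every nonempty $A\subset S$. On $\mathcal A_{m-1}$, a missing set $S$ thus either satisfies $a_Sp_m^S<2^{L+1}\theta$, or makes $m$ a step for $S$. It follows that
$$\sum_mE_m\mathbf1_{\mathcal A_{m-1}}\le2^{L+1}NM\theta+L\sum_Sa_S.$$
The right-hand side of (7) is then at most $4N+2L+(2^{L+2}N+2)M\theta\le\kappa(1+M\theta)$.

*Case (b).* Möbius inversion gives $|a_S|\le2^L$, so $\sum_Sa_S^2\le N4^L$. Taylor's formula at $p$ gives
$$|a_S|=|\partial_SF(0)|\le\sum_{S'\in\mathcal D,\ S'\supset S}|\partial_{S'}F(p)|.$$
Take norms under the conditional law of $p_m$ given $\mathcal F_{m-1}$. Some $S'\supset S$ in $\mathcal D$ has $\|\partial_{S'}F\|\ge|a_S|/N$. By Proposition 8, with $\kappa_0=(\delta/2)^L/N$,
$$\|g(A)\|\ge\kappa_0|a_S|\qquad\text{for every nonempty }A\subset S.\tag{8}$$

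Let $n_S$ be the expected number of indices $m$ for which $\mathcal A_{m-1}$ holds and $S\notin\mathcal J_m$. If $\kappa_0|a_S|\ge3\theta$, Proposition 9(ii) shows that each such index is a step with conditional probability at least $\kappa_0^2a_S^2/2$. Hence $a_S^2n_S\le2L/\kappa_0^2$. Otherwise $a_S^2n_S\le9M\theta^2/\kappa_0^2$. Since $E_m\le N\sum_{S\notin\mathcal J_m}a_S^2$ by the Cauchy–Schwarz inequality,
$$\mathbb E\sum_mE_m\mathbf1_{\mathcal A_{m-1}}\le N^4(2/\delta)^{2L}(2L+9M\theta^2).$$
Inserting this in (7) gives the bound $\kappa(1+M\theta)$.

Finally, each nonempty $B\in\mathcal D$ is contained in some $S$ with $a_S\ne0$. By (8), all nonempty prefixes $A$ of $B$ satisfy $\|g(A)\|\ge\sigma$. Apply Proposition 9 with $R=\lfloor M/L\rfloor$, and take a union bound over $B\in\mathcal D$. ∎

### C.4 Proof of Proposition 5

We follow the orthogonality argument of Blum et al. (1994). The use of redundancy to cancel local information, in Problem B, is in the spirit of Awasthi et al. (2013).

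Let $\omega$ denote the rates and the input spike trains. Its law does not depend on $S$. For $\xi\in\{-1,1\}^n$, put $\chi_S(\xi)=\prod_{i\in S}\xi^i$. In each case we exhibit a uniformly distributed $\xi=\xi(\omega)$ such that the label is a fixed function of $\chi_S(\xi)$, except with probability at most $\zeta/4$.

- In Problem A, $\mathbb E_pF=\frac12-2^{-L-1}\chi_S(b)$, so we take $\xi=b$ for the first kind of label. For the second kind, $1-2Y_1=\chi_S(1-2X_0)$, and we take $\xi=1-2X_0$.
- In Problem B, $b$ can be read from $p$, and we take $\xi=b$. Given $b$, the spikes of group $i$ at a given time are independent with parameter $\frac12-\frac{b^i}4$. By Hoeffding's inequality, their majority differs from $(1-b^i)/2$ with probability at most $e^{-r/8}$. So $1-2Y_t=\chi_S(b)$ for all $t$, except with probability at most $TLe^{-r/8}\le\zeta/4$.

The expectation of any query is therefore within $\zeta/2$ of $\mathbb E\phi_0(\omega)+\mathbb E[\phi_1(\omega)\chi_S(\xi)]$, where $\phi_0$ and $\phi_1$ are bounded by $1$ and do not depend on $S$. The variables $\chi_S(\xi)$ are orthonormal. By Bessel's inequality, the second term exceeds $\zeta/2$ in modulus for at most $4/\zeta^2$ sets $S$. For every other set, $\mathbb E\phi_0$ is a valid answer, and the oracle gives this answer whenever it is valid.

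Fix the internal randomness of the algorithm. For all but $4Q/\zeta^2$ sets $S$, it receives the same answers and returns the same classifier $h$. If $h$ has risk at most $1/4$, then $\mathbb E[(1-2h(X_0))(1-2Y_1)]\ge1/2$. This implies $\mathbb E[(1-2h(X_0))\chi_S(\xi)]\ge1/4$, with $\xi=1-2X_0$ in Problem A and $\xi=b$ in Problem B. By Bessel's inequality again, this holds for at most $16$ sets.

The algorithm thus succeeds for at most $4Q/\zeta^2+16$ sets. Averaging over its randomness, this number is at least $\frac12\binom nL$. ∎
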